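\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mQ}{\mathcal Q}
\newcommand{\ucd}{\underline{\mathrm{cd}}\,}
\newcommand{\ue}{\underline E}
\newcommand{\rH}{\widetilde H}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[Dimension of the Bestvina complex]{A short proof of the dimension theorem\\ for the Bestvina complex}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 20F65; Secondary 20J06}

\keywords{complex of groups, Bestvina complex, classifying space for proper actions, Bredon cohomological dimension}

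\begin{abstract}
Let $G$ be the fundamental group of a strictly developable simple complex of finite groups. Petrosyan and Prytu{\l}a proved that the associated Bestvina complex has the equivariant homotopy type of the standard development, and that when it is a classifying space for proper actions, its dimension is the Bredon cohomological dimension of $G$, with the usual exception in dimension two. We give a short proof of their theorem. The earlier proofs compute both dimensions in terms of the cohomology of panels. We replace these computations by the observation that a standard chain homotopy vanishes in two places for lack of cells.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a discrete group. A \emph{model for $\ue G$}, the classifying space for proper actions, is a $G$--CW--complex $X$ with finite stabilisers in which every finite subgroup $H$ has a contractible fixed point set $X^H$. The dimension of such a model is at least the Bredon cohomological dimension $\ucd G$, and one would like to have explicit cocompact models that attain this bound.

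For Coxeter groups, Bestvina \cite{Bes} lowered the dimension of the Davis complex by assembling its fundamental domain from polyhedra of least possible dimension instead of from cones. Petrosyan and Prytu{\l}a carried this construction over to simple complexes of finite groups and proved the following result \cite[Theorem~1.1]{PP1}. As in their paper, the poset is finite and the maps between local groups are injective but not surjective. All definitions are recalled below.

\begin{theorem}[Theorem~\ref{thm:main}]\label{thm:intro}
Let $G$ be the fundamental group of a strictly developable simple complex of finite groups $G(\mQ)$.
\begin{enumerate}
\item The Bestvina complex $D(B,G(\mQ))$ is $G$--homotopy equivalent to the standard development $D(K,G(\mQ))$.
\item Suppose that $D(K,G(\mQ))$ is a model for $\ue G$. Then $D(B,G(\mQ))$ is a cocompact model for $\ue G$. Its dimension is $\ucd G$ if $\ucd G\neq 2$, and it is $2$ or $3$ if $\ucd G=2$.
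\end{enumerate}
\end{theorem}

The difficulty lies in the upper bound on the dimension. We know of two earlier proofs, and both compare $\dim B$ and $\ucd G$ with the number
\begin{equation}\label{eq:formula}
\max\{n \mid \rH^{n-1}(K_{>J})\neq 0 \text{ for some } J\in\mQ\},
\end{equation}
where $K_{>J}$ is the realisation of the poset of elements above $J$. In \cite{PP1}, this number is identified with $\ucd G$ by applying a Mayer--Vietoris argument to a theorem of Degrijse and Mart\'inez-P\'erez \cite[Theorem~5.1]{DMP}, which in turn rests on a computation of the compactly supported cohomology of fixed point sets. The second proof \cite[Theorem~1.6]{PP2}, also due to Petrosyan and Prytu{\l}a, is more direct and allows infinite local groups. It avoids compact supports by attaching a coefficient module to each local group and relating the resulting Bredon cohomology to the relative cohomology of panels.

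Our proof does not pass through \eqref{eq:formula}. It uses no coefficient modules and no comparison of cochain complexes, and the analysis of fixed point sets is reduced to a bound on their dimensions. Suppose that $\ucd G\leqslant d$. In degree $d+1$ the identity on cellular chains can then be written as $h\partial+\partial h$, where $h$ respects fixed point sets. If some panels of $B$ have dimension greater than $d$, we choose one whose local group has the largest order. On its $(d+1)$--cells, and on the $d$--cells of the panels from which it was built, $h$ vanishes because there are no cells for it to map to. Hence $h$ splits the top relative boundary map of the chosen panel. For $d\neq2$ it follows that a polyhedron of smaller dimension could have been used in place of this panel, which contradicts the definition of $B$.

This splitting argument is the new step. The cell attachment that follows it is Bestvina's idea \cite[Lemma, p.~21]{Bes}. Part (1) is the usual extension argument, as in \cite[Proposition~11.5]{Dav} and \cite[Section~2]{PP1}. We prove both in full, so that beyond elementary topology we rely only on the uniqueness of projective resolutions up to chain homotopy. We do not reprove the formula \eqref{eq:formula} for $\ucd G$, which is of independent interest. Remark~\ref{rem:infinite} gives the small change needed for infinite local groups.

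\section{Panel complexes and the basic construction}\label{sec:panels}

This section fixes the terminology, for which see also \cite[II.12]{BH}, and proves the lemma behind Theorem~\ref{thm:intro}(1). The letter $\mQ$ always denotes a finite poset.

\begin{definition}
A \emph{simple complex of finite groups} $G(\mQ)$ assigns a finite \emph{local group} $P_J$ to each $J\in\mQ$ and an injective, non-surjective homomorphism $P_J\to P_T$ to each pair $J<T$, compatibly with composition. Its \emph{fundamental group} $G$ is the direct limit of this system. It is \emph{strictly developable} if all the canonical maps $P_J\to G$ are injective.
\end{definition}

We fix a strictly developable $G(\mQ)$ and regard the local groups as subgroups of $G$. Thus $P_J\subsetneq P_T$ whenever $J<T$.

\begin{definition}
A \emph{panel complex} is a finite CW--complex $Y$ in which each open cell $\sigma$ has a \emph{type} $t(\sigma)\in\mQ$, such that for every $J\in\mQ$ the cells of type $\geqslant J$ form a subcomplex. This subcomplex is the \emph{panel} $Y_J$. We put $Y_{>J}=\bigcup_{T>J}Y_T$, and we write $t(y)$ for the type of the open cell containing a point $y$. The \emph{basic construction} is the $G$--space
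\[
D(Y)=D(Y,G(\mQ))=(G\times Y)/\sim,
\]
where $(g,y)\sim(g',y')$ if $y=y'$ and $g^{-1}g'\in P_{t(y)}$.
\end{definition}

Note that $t(y)$ is the largest $J$ with $y\in Y_J$. It is the index written $J(y)$ in \cite{PP1}. The space $D(Y)$ is a $G$--CW--complex that contains $Y=[e,Y]$ as a subcomplex. Its cells are the translates $g\sigma$ of the cells of $Y$, and the stabiliser of $g\sigma$ is $gP_{t(\sigma)}g^{-1}$. In particular, the action is proper and cocompact, $\dim D(Y)=\dim Y$, and $Y_J$ is fixed pointwise by $P_J$.

\begin{lemma}\label{lem:equiv}
If $Y$ and $Z$ are panel complexes all of whose panels are contractible, then $D(Y)$ and $D(Z)$ are $G$--homotopy equivalent.
\end{lemma}

\begin{proof}
Call a continuous map $f$ between panel complexes a \emph{panel map} if $t(f(y))\geqslant t(y)$ for all $y$. A panel map induces the $G$--map $[g,y]\mapsto[g,f(y)]$ of basic constructions, and this assignment respects composition.

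Let $A$ be a subcomplex of any panel complex $W$. Every panel map $A\to Z$ extends to a panel map $W\to Z$, one cell at a time in order of dimension. Indeed, the boundary of a cell of type $J$ lies in $W_J$, so it has been mapped into $Z_J$. Since $Z_J$ is contractible, the map extends over the cell with values in $Z_J$. The same applies to maps into $Y$.

Taking $A=\emptyset$, we get panel maps $f\colon Y\to Z$ and $f'\colon Z\to Y$. Taking $W=Y\times[0,1]$ with $t(y,s)=t(y)$ and $A=Y\times\{0,1\}$, we get a homotopy from $f'f$ to the identity which is a panel map. It induces a $G$--homotopy, since $D(Y\times[0,1])=D(Y)\times[0,1]$. The composite $ff'$ is treated in the same way.
\end{proof}

\section{Bestvina complex and its dimension}\label{sec:dimension}

Here we recall the panel complexes $K$ and $B$, bound the dimension of $B$, and deduce the main theorem. Chains are cellular, and all coefficients are integral.

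\begin{definition}
Let $K$ be the geometric realisation of $\mQ$, the type of a simplex being its least vertex. The $G$--complex $D(K)$ is the \emph{standard development}.
\end{definition}

Each panel $K_J$ is a cone with apex $J$, so it is contractible.

\begin{definition}\label{def:B}
The polyhedron $B$ is built by downward induction over $\mQ$. Once $B_T$ has been constructed for all $T>J$, enlarge $B_{>J}=\bigcup_{T>J}B_T$ to a compact contractible polyhedron $B_J$ of the least possible dimension. The points of $B_J\smallsetminus B_{>J}$, if any, are new and receive the type $J$. At the end, triangulate $B=\bigcup_J B_J$ so that every $B_J$ is a subcomplex. This gives a panel complex with panels $B_J$, and $D(B)$ is the \emph{Bestvina complex}.
\end{definition}

What follows holds for all choices made in this construction. If $J$ is maximal, then $B_{>J}$ is empty and $B_J$ is a point. In general the cone on $B_{>J}$ is a compact contractible polyhedron containing $B_{>J}$. Hence, with $\dim\emptyset=-1$, we have
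\begin{equation}\label{eq:cone}
\dim B_J\leqslant \dim B_{>J}+1.
\end{equation}

Next we recall the definition of $\ucd G$; see \cite[Section~9]{Luc} or \cite[Section~2]{DMP}. The \emph{orbit category} consists of the $G$--sets $G/H$ with $H$ finite and the $G$--maps between them. The contravariant functors from it to abelian groups form an abelian category, and $\ucd G$ is the least length of a projective resolution of the constant functor $\underline\Z$. If $X$ is a model for $\ue G$, then the functors
\[
\underline C_k\colon G/H\mapsto C_k(X^H)
\]
form such a resolution. In particular, $\ucd G\leqslant\dim X$.

\begin{lemma}\label{lem:h}
Let $X$ be a model for $\ue G$ and let $d\geqslant\ucd G$ be an integer. Then there are homomorphisms $h\colon C_k(X)\to C_{k+1}(X)$, for $k\geqslant 0$, such that
\begin{enumerate}
\item[(a)] $h(C_k(X^H))\subseteq C_{k+1}(X^H)$ for every finite subgroup $H$;
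\item[(b)] $c=h\partial c+\partial hc$ for every $c\in C_{d+1}(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any two projective resolutions of an object are chain homotopy equivalent \cite[Theorem~2.2.6]{Wei}. So the identity of $\underline C_*$ is chain homotopic to a map that factors through a resolution of length at most $d$, and such a map is zero in degree $d+1$. Evaluating the chain homotopy at $G/\{e\}$ gives maps $h$ satisfying (b). Property (a) is naturality with respect to the projection $G/\{e\}\to G/H$, which induces the inclusion $C_*(X^H)\to C_*(X)$.
\end{proof}

\begin{proposition}\label{prop:dim}
Suppose that $X=D(B)$ is a model for $\ue G$. If $d\geqslant\ucd G$ is an integer and $d\neq2$, then $\dim B\leqslant d$.
\end{proposition}

\begin{proof}
Suppose not. Among the $J\in\mQ$ with $\dim B_J>d$, choose one for which the order $m=|P_J|$ is largest.

\smallskip\noindent
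\textbf{Step 1.} \emph{We have $\dim B_{>J}\leqslant d$ and $\dim B_J=d+1$, and the boundary map
\[
\bar\partial\colon C_{d+1}(B_J)\to C_d(B_J)/C_d(B_{>J})
\]
has a left inverse.}
\smallskip

If $|P_U|>m$, then $\dim B_U\leqslant d$ by the choice of $J$. If $|P_U|=m$, then $|P_T|>m$ for all $T>U$, so $\dim B_{>U}\leqslant d$, and \eqref{eq:cone} gives $\dim B_U\leqslant d+1$. This applies in particular to $U=J$. A cell of $X$ fixed by a subgroup $H$ is a translate of a cell of some type $U$ with $|P_U|\geqslant|H|$. Therefore
\[
\dim X^{P_J}\leqslant d+1
\qquad\text{and}\qquad
\dim X^{P_T}\leqslant d\quad\text{for all } T>J.
\]
Let $h$ be as in Lemma~\ref{lem:h}. Since each panel is fixed by its local group, (a) gives
\begin{align*}
h(C_{d+1}(B_J))&\subseteq C_{d+2}(X^{P_J})=0,\\
h(C_d(B_T))&\subseteq C_{d+1}(X^{P_T})=0\quad\text{for all } T>J.
\end{align*}
By the first line and (b), we have $h\partial c=c$ for all $c\in C_{d+1}(B_J)$. By the second line, $h$ vanishes on $C_d(B_{>J})$. So if $p\colon C_{d+1}(X)\to C_{d+1}(B_J)$ is the projection that discards the cells outside $B_J$, then $ph$ induces a left inverse of $\bar\partial$.

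\smallskip\noindent
\textbf{Step 2.} \emph{The polyhedron $B_{>J}$ lies in a compact contractible polyhedron of dimension at most $d$.}
\smallskip

Let $L$ be the union of $B_{>J}$ and the $(d-1)$--skeleton of $B_J$. It has dimension at most $d$. It is non-empty, since $\dim B_J>0$ means that $J$ is not maximal in $\mQ$. The chain complex of the pair $(B_J,L)$ consists of the single map $\bar\partial$. As $B_J$ is contractible, Step~1 shows that
\[
\rH_d(L)\cong\ker\bar\partial=0
\qquad\text{and}\qquad
\rH_{d-1}(L)\cong\operatorname{coker}\bar\partial\ \text{ is free of finite rank.}
\]
If $d=0$, then $L$ is a point. If $d=1$, then $L$ is a forest, and we add edges to make it a tree.

Now let $d\geqslant3$. The subcomplex $L$ contains the $(d-1)$--skeleton of the contractible complex $B_J$, so it is $(d-2)$--connected, and in particular simply connected. By the Hurewicz theorem, a basis of $H_{d-1}(L)$ is represented by maps $S^{d-1}\to L$. Attach $d$--cells along these maps and call the result $L'$. The connecting map $H_d(L',L)\to H_{d-1}(L)$ is an isomorphism and $H_d(L)=0$, so $L'$ is acyclic. It is also simply connected, and hence contractible. To obtain a polyhedron, take the attaching maps to be simplicial and use their simplicial mapping cones \cite[proof of Theorem~2C.5]{Hat}. This gives a finite simplicial complex of dimension at most $d$ that contains $L$ and is homotopy equivalent to $L'$.

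\smallskip
Since $\dim B_J=d+1$, Step~2 contradicts the minimality in Definition~\ref{def:B}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be the fundamental group of a strictly developable simple complex of finite groups $G(\mQ)$.
\begin{enumerate}
\item The complexes $D(B)$ and $D(K)$ are $G$--homotopy equivalent.
\item Suppose that $D(K)$ is a model for $\ue G$. Then $D(B)$ is a cocompact model for $\ue G$. Its dimension is $\ucd G$ if $\ucd G\neq 2$, and it is $2$ or $3$ if $\ucd G=2$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1). The panels of $K$ and $B$ are contractible, so Lemma~\ref{lem:equiv} applies.

(2). The action on $D(B)$ is proper and cocompact, and a $G$--homotopy equivalence restricts to homotopy equivalences of fixed point sets. By (1), $D(B)$ is therefore a cocompact model for $\ue G$, and so $\ucd G\leqslant\dim D(B)=\dim B$. For the upper bound, apply Proposition~\ref{prop:dim} with $d=\ucd G$ if $\ucd G\neq2$, and with $d=3$ if $\ucd G=2$.
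\end{proof}

\begin{remark}\label{rem:infinite}
In \cite[Theorem~1.6]{PP2} the theorem is extended to infinite local groups, still with $P_J\subsetneq P_T$ for $J<T$. There the finite subgroups are replaced throughout by the subgroups of conjugates of local groups. To cover this case, only the proof of Step~1 has to change.

Choose $J$ maximal in $\mQ$ subject to $\dim B_J>d$. Then $\dim B_{>J}\leqslant d$ and $\dim B_J=d+1$. Let $\sigma$ be any $(d+1)$--cell of $B_J$. Its stabiliser is exactly $P_J$, so it does not lie in $X^{P_T}$ for any $T>J$. By (a), the map $ph$ vanishes on $C_d(B_{>J})$. A $(d+2)$--cell of $X$ with face $\sigma$ has the form $g\tau$, where $g\in P_J$ and $\tau$ is a cell of $B$ with $t(\tau)<J$. Its stabiliser is a proper subgroup of $P_J$, so it does not lie in $X^{P_J}$ (a similar observation is used in \cite[Section~3]{DMP}). By (a) again, $p\partial h$ vanishes on $C_{d+1}(B_J)$. Applying $p$ to (b) now shows that $ph$ induces a left inverse of $\bar\partial$.
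\end{remark}

\end{document}
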